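# FINITELY MANY PENCILS OF COMPLEX LINES FOR TESTING HOLOMORPHIC EXTENDIBILITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $B$ be the open unit ball in $\mathbb C^N$, $N\ge2$. We find all finite sets $E$ such that a function on $bB$ which extends holomorphically along the complex lines meeting $E$ must extend holomorphically through $B$. We do this for each class $C^k$, $0\le k\le\infty$, and for $C^\omega$. In particular, we answer Globevnik's question about three points whose joining lines miss the ball. We also prove his conjecture on generic domains: for a Baire generic smoothly bounded domain in $\mathbb C^2$, the lines through any two points suffice for continuous functions. In $\mathbb C^N$ any $N$ independent points suffice, and fewer never do.

## 1. Introduction and the main results

Let $D\subset\mathbb C^N$, $N\ge2$, be a bounded open set with $C^\infty$ boundary and let $f\in C(bD)$. Given a complex line $L$, we say that $f$ *extends along* $L$ if some continuous function on $L\cap\overline D$ is holomorphic on $L\cap D$ and equals $f$ on $L\cap bD$. Replacing $L$ by $\mathbb C^N$ defines *extension through* $D$.

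We view $\mathbb C^N$ as a part of the projective space $\mathbb P^N$, so parallel lines pass through a common point at infinity. The line joining $a$ and $b$ is $\Lambda(a,b)$. For $E\subset\mathbb P^N$, let $\mathcal L(E)$ consist of the lines that meet both $E$ and $D$. It is a *test family* for a class of functions on $bD$ if every function of the class that extends along all lines of $\mathcal L(E)$ extends through $D$.

**QUESTION 1.1** *For which sets $E$ is $\mathcal L(E)$ a test family for $C^k(bD)$?*

For the unit ball $B$ the answer involves the Hermitian form
$$[u,v]=u_1\bar v_1+\dots+u_N\bar v_N-u_0\bar v_0$$
on $V=\mathbb C^{N+1}$. A point $z\in\mathbb C^N$ is represented by the vector $(1,z)$. We use the same letter for a point and a vector representing it, and for a subspace of $V$ and its image in $\mathbb P^N$. The negative points form $B$ and the null points form $bB$. Orthogonality refers to this form. Thus $a,b\in\mathbb C^N$ are orthogonal when $\langle a|b\rangle=1$, the hyperplane at infinity is the orthogonal complement of the origin, and $c^\perp$ is the complex tangent hyperplane at $c$ when $c\in bB$.

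**EXAMPLE 1.1** Let $E$ consist of the origin and the points at infinity of the $N$ coordinate axes. These points span $\mathbb P^N$. Nevertheless $|z_1|^2$ is constant on $L\cap bB$ for each $L\in\mathcal L(E)$, and it does not extend through $B$.

The points in this example are mutually orthogonal. Our first result says that orthogonality is the only obstruction.

**THEOREM 1.1** *Let $E\subset\mathbb P^N$ be a finite set.*

*(A) For $0\le k<\infty$, $\mathcal L(E)$ is a test family for $C^k(bB)$ if and only if there is no subspace $W$, $0\ne W\ne V$, with $E\subset W\cup W^\perp$.*

*(B) $\mathcal L(E)$ is a test family for $C^\infty(bB)$ if and only if there is no $c\in\overline B$ with $E\subset\{c\}\cup c^\perp$.*

*(C) $\mathcal L(E)$ is a test family for $C^\omega(bB)$ if and only if there is no $c\in B$ with $E\subset\{c\}\cup c^\perp$.*

*The "if" statements hold for infinite sets as well.*

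**REMARK** Let $N=2$. Then (A) says that $E$ fails exactly when $E\subset\{c\}\cup c^\perp$ for some $c\in\mathbb P^2$. If three non-collinear points lie in such a set, then one of them is $c$ and the other two span $c^\perp$. Either $c\in B$ or $c^\perp$ meets $B$. Hence *three non-collinear points whose joining lines miss $B$ always give a test family for $C(bB)$.*

The main theorem of Globevnik's paper [G1] is (B) for two points of $\mathbb C^2$ whose joining line is not tangent to $bB$. For real-analytic functions, two interior points were treated by Agranovsky [A], one boundary point by Baracco [B1], and two points on a tangent line by Baracco and Pinton [BP1].

For continuous functions, Baracco [B2] showed that three non-collinear points of $B\subset\mathbb C^2$ suffice. Globevnik [G2] treated $N+1$ independent points of $B\subset\mathbb C^N$, and triples in $\mathbb C^2$ with a joining line that meets $B$. He asked what happens if all three joining lines miss $B$. Baracco and Pinton [BP2] settled the case where one of them is tangent. Baracco and Fassina [BF] treated real-analytic functions when two of the points are orthogonal. To our knowledge the question was otherwise open. We use results of [G1], [G2] and [B1], which are stated in Section 3.

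Globevnik conjectured in [G1, Section 10] that for a generic domain in $\mathbb C^2$ two points suffice even for continuous functions. To make "generic" precise, fix a closed ball $K\subset\mathbb C^N$. Let $\mathcal R$ be the set of real functions $\rho\in C^\infty(K)$ such that $\rho>0$ on $bK$ and $d\rho\ne0$ on $\{\rho=0\}$. It is open in a Fréchet space, hence a Baire space. Every smoothly bounded domain with closure in the interior of $K$ has the form $D_\rho=\{\rho<0\}$.

**THEOREM 1.2** *There is a residual set $\mathcal G\subset\mathcal R$ with the following property. Let $\rho\in\mathcal G$, $D=D_\rho\neq\emptyset$, $E\subset\mathbb P^N$ and $0\le k<\infty$. Then $\mathcal L(E)$ is a test family for $C^k(bD)$ if and only if $E$ lies in no projective subspace of dimension $N-2$.*

For $N=2$ this proves the conjecture, with one generic set of domains for all pairs of points. No convexity is assumed. The closest earlier results are due to Lawrence and concern lines parallel to the coordinate axes. He treated certain small perturbations of the ball [L1] and, for $L^p$ functions, a large class of strictly convex domains with real-analytic boundary [L2]. Our method is different, and Theorem 1.2 does not contain his results.

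## 2. Normalizations and the examples

The linear maps that preserve $[\cdot,\cdot]$ act as automorphisms of $B$. They preserve lines, orthogonality and the classes $C^k(bB)$. We use two normal forms.

**(N1)** If $W$ is positive definite of dimension $d\ge1$, we may write $z=(x,y)\in\mathbb C^{N-d}\times\mathbb C^d$, where $W$ is the set of points at infinity of $\{x=0\}$ and $W^\perp$ is the closure of $\{y=0\}$. Any point of $W^\perp\cap B$ may be taken as the origin.

**(N2)** If $e\in bB$, a projective map takes $B$ to $\{(z,w)\in\mathbb C^{N-1}\times\mathbb C:\operatorname{Im}w>|z|^2\}$ and $e^\perp$ to the hyperplane at infinity. The lines through $e$ that meet $B$ become the lines $z=\text{const}$. The other points of $e^\perp$ become directions $(v,\alpha)$ with $|v|=1$. On a line $\zeta\mapsto(z^0+\zeta v,\gamma+\alpha\zeta)$ with $\langle z^0|v\rangle=0$, the domain is the disc
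$$|\zeta-i\bar\alpha/2|^2<\operatorname{Im}\gamma-|z^0|^2+|\alpha|^2/4.\tag{2.1}$$

We now prove the "only if" parts of Theorem 1.1. The examples adapt two-dimensional ones from [G1], [BP2] and [G2], respectively.

Put $\ell_a(z)=[(1,z),a]$. Parametrize a line $L$ meeting $B$ as $z^0+\zeta sv$, where $|v|=1$, $\langle z^0|v\rangle=0$ and $s^2=1-|z^0|^2$. Then $L\cap bB=\{|\zeta|=1\}$. On $L$, the function $\ell_a$ is a constant multiple of $\zeta$ if $a$ is the point at infinity of $L$. It is a constant multiple of $1-\bar\zeta_a\zeta$ if $a$ is the point of $L$ with parameter $\zeta_a$.

*Case 1: $E\subset\{c\}\cup c^\perp$ with $c\in B$.* We may take $c=0$. Let
$$f=|z_1|^2\prod_{a\in E\setminus\{0\}}\ell_a .$$
This function is real-analytic. It extends along the lines through $0$, since $|z_1|^2$ is constant on their circles. It extends along the lines through any other $a\in E$, since $\zeta\bar z_1$ does.

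*Case 2: $E\subset e^\perp$ with $e\in bB$.* In the form (N2) let
$$f=\exp\big(-\sqrt{1-iw}\,\big)\ \bar z_1\prod_{(v,\alpha)\in E\setminus\{e\}}\big(\langle z|v\rangle-i\bar\alpha/2\big).$$
On the boundary $|z|^2\le|w|$, so every derivative of $f$ decays faster than any power of $|w|$. Hence $f\in C^\infty(bB)$. It clearly extends along the lines $z=\text{const}$. It extends along the other lines of $\mathcal L(E)$ because $(\zeta-i\bar\alpha/2)\bar\zeta$ extends holomorphically through the disc (2.1).

*Case 3: $E\subset W\cup W^\perp$ with $0\ne W\ne V$.* If $W$ is degenerate, a null point $e\in W\cap W^\perp$ puts us in Case 2. Otherwise, after interchanging $W$ and $W^\perp$ if necessary, $W$ is positive definite. If $d=N$ we are in Case 1. If $d<N$, use (N1) and let
$$f=\frac{y_1^{k+3}}{|y|^2}\prod_{a\in E\cap W^\perp}\ell_a,$$
with $f=0$ where $y=0$. Then $f\in C^k(bB)$.

If $L$ passes through a point of $W$, or through a point at infinity of $W^\perp$, then $|y|^2=1-|x|^2$ is constant on $L\cap bB$. If $L$ passes through a finite point $a\in E\cap W^\perp$ and $L\not\subset W^\perp$, then $y=(\zeta-\zeta_a)y^0$ on $L$, with $y^0\neq0$. In this case $y_1\ell_a/|y|^2$ is a constant multiple of $\zeta$ on the circle. So $f$ extends along every line of $\mathcal L(E)$.

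In each case $f$ is a nonzero holomorphic function times one of $|z_1|^2$, $\bar z_1$, $(1-|x|^2)^{-1}$. None of these three is a CR function on any open piece of the boundary. So $f$ does not extend through $B$.

## 3. Reduction of Theorem 1.1 to three lemmas

Let $A(a)$ be the algebra of all $f\in C(bB)$ that extend along every line through $a$ meeting $B$. It is uniformly closed and contains the holomorphic polynomials. We need two simple facts.

**(F1)** The lines along which a given $f$ extends form a closed subset of the set of lines meeting $B$. Indeed, extendibility is expressed by the vanishing of moments.

**(F2)** If $\varphi$ is continuous on the unit circle, $|\zeta_0|=1$, and $(\zeta-\zeta_0)^M\varphi$ extends through the disc, then so does $\varphi$. It suffices to take $M=1$. Then the negative Fourier coefficients of $\varphi$ have equal moduli, so they vanish.

We quote three theorems.

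**THEOREM I** ([G2, Theorem 1.2]) *Let $a,b$ be distinct and not orthogonal, and let $\Lambda(a,b)$ meet $B$. Then $A(a)\cap A(b)\subset A(c)$ for each $c\in\Lambda(a,b)\cap B$.*

This is stated in [G2] for $a,b\in\mathbb C^2$. Points at infinity are made finite by an automorphism. For $N>2$ one applies it in each two-plane containing $\Lambda(a,b)$.

**THEOREM II** ([G1, Corollary 9.1]) *If $a,b\in B$ are distinct, every $C^\infty$ function in $A(a)\cap A(b)$ extends through $B$.*

**THEOREM III** ([B1, Theorem 1.1]) *If $e\in bB$, every real-analytic function in $A(e)$ extends through $B$.*

For a positive definite subspace $W$ in the form (N1), let $A(W)$ be the set of $f\in C(bB)$ such that $\theta\mapsto f(x,e^{i\theta}y)$ has no negative Fourier coefficients, for every $(x,y)\in bB$. If $W$ is a single point $a$, this is $A(a)$. For $W=0$ we put $A(W)=C(bB)$.

**LEMMA 3.1** *If $a_1,\dots,a_d$ is a basis of a positive definite subspace $W$, then $A(a_1)\cap\dots\cap A(a_d)\subset A(W)$.*

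**LEMMA 3.2** *If $\Lambda(a,b)$ is tangent to $bB$ at a point $e\ne a,b$, then $A(a)\cap A(b)\subset A(e)$.*

Lemma 3.2 is due to Baracco and Pinton [BP2]. We give a short proof of it and use it to obtain the next lemma.

**LEMMA 3.3** *Let $W$ be positive definite, let $a=a'+a''$ with $a'\in W$ and $0\ne a''\in W^\perp$, and let $f\in A(W)\cap A(a)$.*

*(i) If $a''$ is null, then $f\in A(a'')$.*

*(ii) If $a''$ is negative and $a'\ne0$, then $f\in A(c)$ for each $c\in\Lambda(a',a'')\cap B$.*

We postpone the proofs and deduce the "if" parts of Theorem 1.1. Write $A(E)=\bigcap_{a\in E}A(a)$.

**PROPOSITION 3.1** *Every set $E\subset\mathbb P^N$ satisfies at least one of the following:*

*($\alpha$) $E\subset\{c\}\cup c^\perp$ for some $c\in B$;*

*($\beta$) $E\subset e^\perp$ and $A(E)\subset A(e)$ for some $e\in bB$;*

*($\gamma$) there is a line $\Lambda$ meeting $B$ such that $A(E)\subset A(c)$ for all $c\in\Lambda\cap B$.*

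**Proof.** If $E$ contains a point $c\in B$, then either ($\alpha$) holds or Theorem I gives ($\gamma$). So assume $E\cap B=\emptyset$.

Let $W$ be maximal among the positive definite subspaces spanned by points of $E$, where $W=0$ is allowed. By Lemma 3.1, $A(E)\subset A(W)$. If $E\subset W$, then ($\alpha$) holds with any $c\in W^\perp\cap B$.

Otherwise decompose each $a\in E\setminus W$ as in Lemma 3.3. By maximality, $a''$ is negative or null. If some $a''$ is negative, then $a'\ne0$ because $a\notin B$, and Lemma 3.3(ii) gives ($\gamma$).

If all the $a''$ are null, then $A(E)\subset A(a'')$ for each of them. Two distinct null points are not orthogonal, and their joining line meets $B$. So if two distinct points $a''$ occur, Theorem I gives ($\gamma$). If only one point $e$ occurs, then $E\subset W+e\subset e^\perp$, which is ($\beta$). ∎

Under the condition in (C), either ($\beta$) or ($\gamma$) holds, and Theorem III or Theorem II applies. Under the condition in (B), ($\gamma$) holds and Theorem II applies.

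Now assume the condition in (A) and let $f\in A(E)$. Again ($\gamma$) holds. Hence there is a subspace $U$ of maximal dimension such that $f\in A(c)$ for all $c$ in a nonempty relatively open set $O\subset U\cap B$.

Suppose that $U\ne V$. Then there is $b\in E\setminus(U\cup U^\perp)$. Since $b^\perp\cap U$ is a proper subspace of $U$, we may shrink $O$ so that it misses $b^\perp$. By Theorem I, $f\in A(c')$ whenever $c'\in\Lambda(c,b)\cap B$ and $c\in O$. These points $c'$ fill a nonempty open subset of $(U+b)\cap B$, which contradicts maximality. So $O$ is open in $B$.

That an open set of vertices suffices is known [AS], and we recall a proof. The invariant Poisson integral
$$u(z)=\int_{bB}\frac{(1-|z|^2)^N}{|1-\langle z|\zeta\rangle|^{2N}}f(\zeta)\,d\sigma(\zeta)$$
is real-analytic on $B$, has continuous boundary values $f$, and commutes with automorphisms [R, Section 3.3]. If $f\in A(0)$, then $\partial u/\partial\bar z_j(0)=N\int\zeta_jf\,d\sigma=0$. By invariance, $\bar\partial u=0$ on $O$, hence on $B$. This proves Theorem 1.1, subject to the three lemmas.

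## 4. Proof of Lemma 3.1

Use (N1) and regard the $a_j$ as unit vectors in $\mathbb C^d$. Let $R^j_\theta$ be the unitary map of $\mathbb C^d$ that multiplies $a_j$ by $e^{i\theta}$ and fixes the vectors perpendicular to $a_j$. Fix $x$ with $|x|<1$ and put $g(y)=f(x,\sqrt{1-|x|^2}\,y)$ for $|y|=1$. The hypothesis says that
$$\int_0^{2\pi}e^{in\theta}\,g\circ R^j_\theta\,d\theta=0\qquad(n\ge1,\ 1\le j\le d).\tag{4.1}$$

Let $P$ be the component of $g$ in the space of harmonic polynomials of degree $p$ in $y$ and $q$ in $\bar y$ [R, Chapter 12]. The projection onto this space commutes with unitary maps. So $P$ satisfies (4.1) on the sphere and, by homogeneity, on $\mathbb C^d$. Since $P(e^{i\theta}y)=e^{i(p-q)\theta}P(y)$, it is enough to show that $P\ne0$ implies $p\ge q$.

Define linear forms $s_j=\langle y|a_j\rangle$, and conjugate-linear forms $\sigma_j$ by $y=\sum\bar\sigma_ja_j$. Then $P$ is a unique linear combination of monomials $s^\mu\sigma^\nu$ with $|\mu|=p$ and $|\nu|=q$.

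Fix $j$ and choose orthonormal coordinates with $y_1=s_j$. By (4.1), in each monomial of $P$ in $y,\bar y$ the exponent of $y_1$ is at least the exponent of $\bar y_1$. Since $a_j=(1,0,\dots,0)$, the variable $\sigma_j$ does not occur in $\bar y_2,\dots,\bar y_d$. So expanding such a monomial in $s,\sigma$ produces only terms with $\mu_j\ge\nu_j$.

Thus every monomial $s^\mu\sigma^\nu$ of $P$ has $\mu_j\ge\nu_j$ for all $j$. Summing over $j$ gives $p\ge q$. ∎

## 5. Proof of Lemma 3.2

We begin with a fact in one variable.

**PROPOSITION 5.1** *Let $g$ be continuous and integrable on $\mathbb C$. If $g$ extends holomorphically from all circles centered at either of two distinct points, then $g=0$.*

**Proof.** Let the centers be $0$ and $z_0$, and let $\hat g(\zeta)=\int g(z)e^{-i\operatorname{Re}(z\bar\zeta)}dA(z)$. Extendibility from the circles centered at $0$ means that $\int_0^{2\pi} e^{in\theta}g(e^{i\theta}z)\,d\theta\equiv0$ for $n\ge1$. The Fourier transform commutes with rotations, so $\hat g$ has the same property. Applying this to $g(\cdot+z_0)$, we see that $e^{i\operatorname{Re}(z_0\bar\zeta)}\hat g$ has it too.

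On the circle $|\zeta|=r$ the exponential factor equals $\exp\big(\frac i2(\bar z_0\zeta+z_0r^2/\zeta)\big)$. If $\hat g$ did not vanish identically on this circle, this function would be a quotient of two functions holomorphic in $|\zeta|<r$. That is impossible, since it has an essential singularity at $0$. So $\hat g=0$. ∎

Each line through $e$ that meets $B$ lies in a two-plane containing $\Lambda(a,b)$, so we may assume $N=2$. In the form (N2), $a$ and $b$ are directions $(1,\alpha)$ and $(1,\beta)$ with $\alpha\ne\beta$. Let $f\in A(a)\cap A(b)$ and $f_1=f/(w+i)^3$. For $\lambda\le0$ put
$$g(z)=\int_{\mathbb R}f_1(z,w)\,e^{-i\lambda w}\,dt,\qquad w=t+i|z|^2 .$$
Since $|e^{-i\lambda w}|\le1$, the function $g$ is continuous and $|g(z)|\le C(1+|z|^2)^{-2}$.

By (2.1), the lines $w=\alpha z+\gamma$ with a fixed $\operatorname{Im}\gamma$ meet the boundary over one and the same circle centered at $i\bar\alpha/2$. Every circle with this center occurs. On it, $g$ is the integral with respect to $\operatorname{Re}\gamma$ of the restrictions of $f_1e^{-i\lambda w}$ to these lines. The integral converges uniformly, so $g$ extends from the circle. The same holds for $\beta$, and Proposition 5.1 gives $g=0$.

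Thus, for each $z$, the Fourier transform of $t\mapsto f_1(z,t+i|z|^2)$ vanishes on the negative half-line. So $f_1$ extends along the line $z=\text{const}$. On this line $1/(w+i)$ vanishes only at the boundary point $e$. By (F2), $f$ extends along it too. ∎

## 6. Proof of Lemma 3.3

If $a'=0$ there is nothing to prove. Otherwise use (N1), with $a'$ the direction of the $y_1$-axis, and write $y=(y_1,y')$. As in [G1], we average over a circle of rotations.

The maps $(x,y_1,y')\mapsto(x,y_1,e^{i\theta}y')$ fix $a$ and commute with the rotations defining $A(W)$. So the functions
$$f_m=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}f(x,y_1,e^{i\theta}y')\,d\theta\qquad(m\in\mathbb Z)$$
belong to $A(W)\cap A(a)$. By Fejér's theorem it suffices to prove the conclusion for each $g=f_m$. We have
$$g(x,e^{i\theta}y_1,y')=e^{-im\theta}g(x,e^{i\theta}y).$$
Therefore, with $M=|m|$,
$$y_1^Mg\in A(a')\cap A(a).\tag{6.1}$$

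(i) The line $\Lambda(a',a)$ is tangent to $bB$ at $a''$. By (6.1) and Lemma 3.2, $y_1^Mg\in A(a'')$. On a line through $a''$ that is not contained in $\{y_1=0\}$, the only zero of $y_1$ is the boundary point $a''$. So $g$ extends along such lines by (F2), and along the remaining lines through $a''$ by (F1).

(ii) Take $a''$ as the origin. Then $\Lambda=\Lambda(a',a'')$ is the $y_1$-axis, and $a$ is a finite nonzero point of it. Since $[a,a']\ne0$, (6.1) and Theorem I give $y_1^Mg\in A(0)$.

On a line through $0$ that is not contained in $\{y_1=0\}$, each coordinate $z_j$ of $\mathbb C^N$ is a constant multiple of $y_1$. With (F1) this gives $z_j^Mg\in A(0)\cap A(a)$ for $1\le j\le N$. A second application of Theorem I shows that
$$z_j^Mg\in A(c)\qquad(c\in\Lambda\cap B,\ 1\le j\le N).$$

If a line $L$ misses the origin, the functions $z_j^M$ have no common zero on it. Hence $\sum q_jz_j^M=1$ on $L$ for suitable polynomials $q_j$. So $g$ extends along every line that meets $\Lambda\cap B$ and misses the origin. By (F1), it extends along every line that meets $\Lambda\cap B$. ∎

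The proof of Theorem 1.1 is now complete.

## 7. Generic domains: reduction to a local lemma

The "only if" part of Theorem 1.2 holds for every $D$. Let $E$ lie in the projective subspace $\{\ell_1=\ell_2=0\}$, where $\ell_1,\ell_2$ are linearly independent affine functions on $\mathbb C^N$. The function
$$\varphi=\ell_1^{k+1}\,\frac{|\ell_1|^2}{|\ell_1|^2+|\ell_2|^2}$$
is of class $C^k$ and is holomorphic on each line meeting this subspace. These lines cover $D$. So a holomorphic extension of $\varphi|bD$ would have to equal $\varphi$, which is not holomorphic on any open set.

We turn to the "if" part. For $a\in V\setminus\{0\}$ put
$$Z_a=\sum_{j=1}^N(a_j-a_0z_j)\frac{\partial}{\partial z_j}.$$
This field is tangent to the lines through $a$ and vanishes only at $a$. A point $p\in bD_\rho$ is *good* for $(\rho,a,b)$, $a\ne b$, if $p\notin\Lambda(a,b)$, $Z_a\rho(p)\ne0$ and $Z_b\rho(p)\ne0$. This means that $\Lambda(a,p)$ and $\Lambda(b,p)$ are distinct and transversal to $bD_\rho$ at $p$.

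**LEMMA 7.1** *For all $\rho$ outside a meager subset of $\mathcal R$, the set $\{p\in L\cap bD_\rho:Z_b\rho(p)=0\}$ is finite for every line $L$ and every $b\in\mathbb P^N$.*

**Local coordinates.** Let $p^0$ be good for $(\rho^0,a^0,b^0)$. Choose real affine coordinates $(x,s)\in\mathbb R^{2N-1}\times\mathbb R$ centered at $p^0$, with $\partial\rho^0/\partial s>0$ there. Choose a small box $Q\times(-s_0,s_0)$, where $Q=\{|x|<2R\}$, a number $\delta>0$, an open neighbourhood $\mathcal U$ of $\rho^0$, and a compact neighbourhood $\mathcal K$ of $(a^0,b^0)$ in $V\times V$. We require that, for $\rho\in\mathcal U$ and $(a,b)\in\mathcal K$:

- $\partial\rho/\partial s>0$, $Z_a\rho\ne0$ and $Z_b\rho\ne0$ on the closed box;
- $\rho<-\delta$ on the bottom of the box and $\rho>\delta$ on its top.

Then $x$ and $t=\rho$ are coordinates ranging over $Q\times(-\delta,\delta)$, and
$$\bar Z_a=(\bar Z_a\rho)(\partial_t+Y_a),\qquad \bar Z_b=(\bar Z_b\rho)(\partial_t+Y_b).$$
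Here $Y_a,Y_b$ are complex vector fields in $x$ with coefficients smooth in $(x,t)$.

The real field $X_a=\operatorname{Im}Y_a$ is tangent to the curves in which the lines through $a$ cut a level surface $\{\rho=c\}$. It orients them as boundaries of the slices of $\{\rho<c\}$. At $p^0$ the vectors $X_a$ and $X_b$ are independent, since they lie in different complex lines. So, after shrinking the box, $\delta$, $\mathcal U$ and $\mathcal K$, there is a fixed $\xi\in\mathbb R^{2N-1}$ such that
$$\xi\cdot X_a<0,\qquad \xi\cdot X_b<0\tag{7.1}$$
on $Q\times(-\delta,\delta)$, for all $\rho\in\mathcal U$ and $(a,b)\in\mathcal K$.

Let $F\in L^\infty(Q\times(-\delta,0))$ satisfy $\bar Z_aF=0$. The equation $\partial_tF=-Y_aF$ shows that $t\mapsto F(\cdot,t)$ is weak* continuous on $(-\delta,0]$ with values in $L^\infty(Q)$. It is also $C^\infty$ there with values in distributions. We call $f=F(\cdot,0)$ the *trace* of $F$. It does not depend on the coordinates, being characterized by $\bar Z_a(1_{\{\rho<0\}}F)=f\,\bar Z_a1_{\{\rho<0\}}$.

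A *pair* for $(\rho,a,b)$ consists of functions $F,G$ on $Q\times(-\delta,0)$, bounded by $1$, that satisfy $\bar Z_aF=\bar Z_bG=0$ and have the same trace $f$. For a pair,
$$\partial_t(F-G)(\cdot,0)=(Y_b-Y_a)f.\tag{7.2}$$

**LEMMA 7.2** *For all $\rho$ outside a meager subset of $\mathcal U$, the distribution (7.2) vanishes on $Q'=\{|x|<R\}$ for every $(a,b)\in\mathcal K$ and every pair.*

We finish the proof of Theorem 1.2 using these two lemmas. The set of all $(\rho,a,b,p)$ with $p$ good is second countable. So it is covered by countably many of the sets $\mathcal U\times\operatorname{int}\mathcal K\times(Q'\times(-s_0,s_0))$. Remove from $\mathcal R$ the corresponding meager sets and the set of Lemma 7.1, and call the remainder $\mathcal G$. Let $\rho\in\mathcal G$ and $D=D_\rho$, and let $f\in C(bD)$, $|f|\le1$, extend along all lines of $\mathcal L(E)$.

For $a\in E$, the extensions along the lines through $a$ define a function $F_a$ on $D\setminus\{a\}$ with $|F_a|\le1$. Call a line through $a$ *regular* if it is transversal to $bD$ at each point of intersection. The regular lines form an open set, which has full measure by Sard's theorem. Their slices of $D$ vary smoothly, so $F_a$ is continuous up to $bD$ on their union, with $a$ removed. In particular $F_a$ is measurable and $\bar Z_aF_a=0$ on $D\setminus\{a\}$.

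Near a boundary point with $Z_a\rho\ne0$, the map $p\mapsto\Lambda(a,p)$ is a submersion on $bD$. So almost every nearby boundary point lies on a regular line, and the trace of $F_a$ there is $f$.

Let $a,b\in E$ be distinct and put $H=F_a-F_b$. We show that $H=0$ almost everywhere. We work in charts $(w_1,\dots,w_N)$ of $\mathbb P^N$ in which $a$ and $b$ are the points at infinity of the first two axes. Every point outside $\Lambda(a,b)$ lies in such a chart. With $\bar\partial_j=\partial/\partial\bar w_j$ we have $\bar\partial_1F_a=\bar\partial_2F_b=0$. We need the following form of the identity theorem.

**(U)** If a distribution $u$ satisfies $\bar\partial_ju=0$ on an open set, then its support is a union of components of the slices of that set by lines parallel to the $w_j$-axis.

To see this, pair $u$ locally with a test function of the other variables. The result is holomorphic in $w_j$.

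*Step 1: $H$ vanishes near each good point $p$.* Near $p$ the functions $F_a,F_b$ form a pair. So $H$ and, by Lemma 7.2, $\partial_tH$ vanish at $t=0$. Extend $H$ by zero outside $D$. Then no boundary terms arise in its second derivatives, and $\bar\partial_1\bar\partial_2H=0$ in a full neighbourhood of $p$. The lines $\Lambda(a,p)$ and $\Lambda(b,p)$ contain points outside $\overline D$ arbitrarily close to $p$. Applying (U) first to $\bar\partial_2H$ and then to $H$, we get $H=0$ near $p$.

*Step 2: $H$ vanishes near each $q\in D\setminus\Lambda(a,b)$.* Let $\Omega$ be the component of $\Lambda(a,q)\cap D$ that contains $q$. Its boundary is an infinite subset of $bD$. By Lemma 7.1, applied to both $a$ and $b$, this boundary contains a good point $p$.

By Step 1, $\bar\partial_2F_a=\bar\partial_2F_b=0$ in $D$ near $p$. Since $\bar\partial_1(\bar\partial_2F_a)=0$ and $\Omega\setminus\{a\}$ is connected, (U) gives $\bar\partial_2F_a=0$ near $q$. As $q$ was arbitrary, $\bar Z_bH=0$ on $D\setminus\Lambda(a,b)$.

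In the same way, the component of $\Lambda(b,q)\cap D$ that contains $q$ has a good boundary point. Step 1 and (U) now give $H=0$ near $q$.

Finally, $E$ contains $N$ independent points $a^1,\dots,a^N$. Let $\Pi$ be the hyperplane they span. The functions $F_{a^j}$ agree almost everywhere with a single bounded function $F$. The fields $Z_{a^j}$ form a frame outside $\Pi$, so $F$ is holomorphic on $D\setminus\Pi$. Being bounded, it is holomorphic on $D$.

At each point of $bD\setminus\Pi$ some $Z_{a^j}\rho$ is nonzero. Hence almost every $p\in bD$ lies on a regular line through some $a^j$, and $F$ has the limit $f(p)$ at such a point. A bounded harmonic function on $D$ is the Poisson integral of its boundary values. So $F$ extends continuously to $\overline D$ with $F|bD=f$. This proves Theorem 1.2, subject to Lemmas 7.1 and 7.2.

## 8. Proof of Lemma 7.1

Let $m=6N-3$. Consider the configurations $(L,b,p_1,\dots,p_m)$ in which the $p_i$ are distinct points of $L\cap\operatorname{int}K$, different from $b$. They form a manifold of real dimension $(4N-4)+2N+2m$. Call $\rho$ *exceptional* if, for some configuration,
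$$\rho(p_i)=0,\qquad Z_b\rho(p_i)=0\qquad(1\le i\le m).\tag{8.1}$$
Exhausting the manifold by compact sets shows that the exceptional $\rho$ form a countable union of closed sets. It remains to show that this union has no interior.

Let $\mathcal P$ be the space of real polynomials of degree at most $2m$. Their $1$-jets at $m$ distinct points can be prescribed freely. So for a given $\rho$, the equations (8.1) for $\rho+P$ are $3m$ independent real conditions on $P\in\mathcal P$. The solutions $(P,L,b,p_1,\dots,p_m)$ therefore form a manifold of dimension
$$\dim\mathcal P+6N-4-m<\dim\mathcal P.$$
Its projection to $\mathcal P$ has measure zero. Hence $\rho+P$ is not exceptional for some arbitrarily small $P$. ∎

## 9. Proof of Lemma 7.2

We shall perturb a real-analytic boundary so that it agrees with infinitely many real-analytic level surfaces, each along a shell. Forcing a derivative to vanish by accumulating perturbations, and then using Baire's theorem, is in the spirit of [N] and [JT].

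We use two standard facts about the analytic wave front set $WF_A$, which is invariant under real-analytic changes of coordinates.

**(W1)** ([H, Theorem 9.6.3]) Let $h$ be bounded with compact support. Then $(x^0,\xi^0)\notin WF_A(h)$ if
$$\int h(x)\,e^{-i\lambda\xi\cdot x-\lambda|x-x'|^2/2}\,dx$$
decays exponentially as $\lambda\to+\infty$, uniformly for $(x',\xi)$ near $(x^0,\xi^0)$.

**(W2)** ([H, Theorem 8.5.6]) If $\xi\ne0$ and the function $\xi\cdot x$ attains its maximum over $\operatorname{supp}h$ at $x^0$, then $(x^0,\xi)\in WF_A(h)$.

**PROPOSITION 9.1** *Let $\rho_1\in\mathcal U$ be real-analytic and $|c|<\delta$. Let $F$ be a bounded solution of $\bar Z_aF=0$ on the side $\rho_1<c$ of a piece of the surface $\{\rho_1=c\}$, and let $f$ be its trace. If $\xi\cdot X_a(x^0)<0$, then $(x^0,\xi)\notin WF_A(f)$.*

**Proof.** Choose real-analytic coordinates $(u,\sigma)\in\mathbb R^{2N-2}\times\mathbb R$ on the surface, centered at $x^0$, in which $\partial_\sigma$ is a positive multiple of $X_a$. Then $u$ labels the lines through $a$. Continuing the parametrization holomorphically in $\sigma$ gives a holomorphic coordinate $\sigma+i\tau$ on each line, and the side $\rho_1<c$ is $\tau>0$. For almost every $u$, $F(u,\cdot)$ is a bounded holomorphic function with boundary values $f(u,\cdot)$.

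For the covectors in question, the $\sigma$-component $\kappa$ satisfies $\kappa\le-\kappa_0<0$. Cut $f$ off to $|u|<\varepsilon$, $|\sigma|<\varepsilon$. In the integral of (W1), replace the segment $-\varepsilon<\sigma<\varepsilon$ by the other three sides of a rectangle above it, of small height $\tau_0\le\kappa_0$. On these sides the exponential has modulus at most
$$\exp\big(\lambda(\kappa\tau+\tau^2/2-(\sigma-\sigma')^2/2)\big)\le\exp\big(-\lambda(\kappa_0\tau+(\sigma-\sigma')^2)/2\big).$$
For $|\sigma'|<\varepsilon/2$ this is uniformly exponentially small. ∎

Take a countable $C^1$-dense set of functions $\psi\in C_0^\infty(Q')$. For $n\ge1$, let $\mathcal N(\psi,n)$ be the set of $\rho\in\mathcal U$ for which some $(a,b)\in\mathcal K$ and some pair satisfy
$$|\langle(Y_b-Y_a)f,\psi\rangle|\ge1/n .$$
It suffices to prove that each $\mathcal N(\psi,n)$ is closed in $\mathcal U$ and has no interior.

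*The set is closed.* Let $\rho_j\to\rho$ in $\mathcal U$, with $\rho_j\in\mathcal N(\psi,n)$. After passing to a subsequence, the corresponding $(a_j,b_j)$ converge in $\mathcal K$ and the pairs $F_j,G_j$ converge weak* in $L^\infty(Q\times(-\delta,0))$. The coefficients of the vector fields converge in $C^\infty$, so the limits $F,G$ satisfy the limiting equations.

Let $\vartheta(t)$ be smooth, equal to $1$ at $0$ and vanishing near $-\delta$. For $\phi\in C_0^\infty(Q)$ we have
$$\int f\phi\,dx=\iint F\,(\partial_t-{}^tY_a)(\vartheta\phi)\,dx\,dt,$$
where ${}^tY_a$ is the transpose. The same formula holds for $G$ with $b$ in place of $a$. So the traces converge weak*, the limit is a pair, and the inequality persists.

*The set has no interior.* Polynomials are dense in $\mathcal U$, so let $\rho_1\in\mathcal U$ be a polynomial. Choose radii $2R>r_1>r_2>\cdots$ tending to $R$. Let $\chi_j(x)$ be smooth, with $0\le\chi_j\le1$, equal to $0$ for $|x|\le r_{2j+1}$ and to $1$ for $|x|\ge r_{2j}$. Put
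$$\chi=\sum_j\varepsilon_j\chi_j,\qquad t_j=\sum_{i\ge j}\varepsilon_i,\qquad\rho=\rho_1+\chi(x).$$
If the $\varepsilon_j>0$ are small enough, then $\rho$ is smooth, lies in $\mathcal U$, is as close to $\rho_1$ as we wish, and $t_1<\delta/2$. Moreover,
$$\chi=0\ \text{ on }Q',\qquad \chi\le t_j\ \text{ for }|x|<r_{2j-1},\qquad\chi=t_j\ \text{ for }r_{2j}<|x|<r_{2j-1}.$$

Let $F,G$ be any pair for $(\rho,a,b)$, with $(a,b)\in\mathcal K$. Consider the real-analytic surface
$$S_j=\{\rho_1=-t_j,\ |x|<r_{2j-1}\}.$$
Since $\chi\le t_j$ over this ball, $F$ and $G$ are defined on the side $\rho_1<-t_j$ of $S_j$. Let $h_j(x)$ be the difference of their traces on $S_j$.

Over the shell $r_{2j}<|x|<r_{2j-1}$, the surface $S_j$ coincides with $\{\rho=0\}$, so $h_j=0$ there. Thus $h_j$ has compact support. By (7.1) for $\rho_1$ and Proposition 9.1, $(x,\xi)\notin WF_A(h_j)$ for every $x$. If the support of $h_j$ were nonempty, (W2) would be contradicted at a point where $\xi\cdot x$ is largest on it. Hence $h_j=0$.

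Over $Q'$ we have $\rho=\rho_1$. So we have shown that
$$(F-G)(\cdot,-t_j)=0\quad\text{on }Q'\qquad(j=1,2,\dots).$$
Since $t_j\to0$ and $F-G$ is smooth in $t$ with values in distributions, $\partial_t(F-G)(\cdot,0)=0$ on $Q'$. By (7.2), $\rho$ belongs to none of the sets $\mathcal N(\psi,n)$. This proves Lemma 7.2 and completes the proof of Theorem 1.2. ∎

## 10. An open question

Theorem 1.2 does not describe the exceptional domains. The ball is one of them, but on the ball two interior points still suffice for $C^\infty$ functions. We have not been able to decide whether this remains true on every strictly convex domain.

**QUESTION 10.1** *Let $D\subset\mathbb C^2$ be a bounded strictly convex domain with smooth boundary, and let $a,b\in D$ be distinct. Is $\mathcal L(\{a,b\})$ a test family for $C^\infty(bD)$?*

## REFERENCES

Theorem and section numbers for [B1], [G1] and [G2] refer to the arXiv versions.

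[A] M. L. Agranovsky: Analog of a theorem of Forelli for boundary values of holomorphic functions on the unit ball of $\mathbb C^n$. J. Anal. Math. 113 (2011). arXiv:0910.3592

[AS] M. L. Agranovsky and A. M. Semenov: Boundary analogues of Hartogs' theorem. Siberian Math. J. 32 (1991)

[B1] L. Baracco: Holomorphic extension from the sphere to the ball. J. Math. Anal. Appl. 388 (2012) 760–762. arXiv:0911.2560

[B2] L. Baracco: Separate holomorphic extension along lines and holomorphic extension from the sphere to the ball. Amer. J. Math. 135 (2013). arXiv:1003.4705

[BF] L. Baracco and M. Fassina: Orthogonal testing families and holomorphic extension from the sphere to the ball. Math. Z. 293 (2019). arXiv:1808.07444

[BP1] L. Baracco and S. Pinton: Testing families of complex lines for the unit ball. J. Math. Anal. Appl. 458 (2018)

[BP2] L. Baracco and S. Pinton: Testing families of analytic discs in the unit ball of $\mathbb C^2$. J. Anal. Math. (2023). arXiv:2107.08420

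[G1] J. Globevnik: Small families of complex lines for testing holomorphic extendibility. Amer. J. Math. 134 (2012). arXiv:0911.5088

[G2] J. Globevnik: Meromorphic extensions from small families of circles and holomorphic extensions from spheres. Trans. Amer. Math. Soc. 364 (2012). arXiv:1101.0136

[H] L. Hörmander: *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer, 1990

[JT] H. Jacobowitz and F. Treves: Aberrant CR structures. Hokkaido Math. J. 12 (1983)

[L1] M. G. Lawrence: Hartogs' separate analyticity theorem for CR functions. Internat. J. Math. 18 (2007) 219–229

[L2] M. G. Lawrence: The $L^p$ CR Hartogs separate analyticity theorem for convex domains. Math. Z. 288 (2018). arXiv:1510.07812

[N] L. Nirenberg: On a question of Hans Lewy. Russian Math. Surveys 29 (1974)

[R] W. Rudin: *Function Theory in the Unit Ball of $\mathbb C^n$*. Springer, 1980
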